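\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Most juggler sequences attain almost bounded values}
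\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The juggler map sends $n$ to $\lfloor n^{1/2}\rfloor$ if $n$ is even, and to $\lfloor n^{3/2}\rfloor$ if $n$ is odd. The parities along its orbits are shown to be equidistributed, to a depth that grows with the starting value. As a consequence, for every $f\to\infty$ the orbit of $n$ drops to $f(n)$ or below for all $n$ in a set of logarithmic density one. Also, every non-empty invariant set has a positive logarithmic density. In particular, this applies to the set of integers whose orbit reaches $1$, and the juggler conjecture holds if and only if the density of that set equals one.
\end{abstract}

\noindent{\small {\bf Keywords.} Juggler sequence, uniform distribution, nested integer parts, Weyl sum, logarithmic density, renewal theorem.}

\noindent{\small {\bf MSC2020.} 11B83, 11K06, 11L15, 60K05.}

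\section{Introduction}

Let $J:\N\to\N$ be the {\em juggler map}, that is,
$$
J(n)=\begin{cases}\lfloor n^{1/2}\rfloor&\text{if $n$ is even},\\
\lfloor n^{3/2}\rfloor&\text{if $n$ is odd},\end{cases}
$$
and denote by $J_{\min}(n)$ the smallest term of the {\em juggler sequence} $n,J(n),J^2(n),\ldots$ The goal of this article is to bound $J_{\min}(n)$ for most $n$.

The map was introduced by Pickover \cite{Pic}, and the {\em juggler conjecture} asserts that $J_{\min}(n)=1$ for every $n$. The orbit of $3$, for instance, is $3,5,11,36,6,2,1$, while that of $37$ exceeds $10^{13}$ before it arrives at $1$. The conjecture is a non-linear relative of the $3x+1$ problem, for which typical orbits are well understood. Terras \cite{Ter} and Everett \cite{Eve} proved that almost every $3x+1$ orbit drops below its starting value $n$. Korec \cite{Kor} replaced $n$ by $n^{0.8}$, and Tao \cite{Tao}, using logarithmic density, replaced it by an arbitrary function tending to infinity. All of these results start from the fact that the first $m$ parities of an orbit depend only on $n$ mod $2^m$.

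Do the same conclusions hold for $J$? Here there is no periodicity to start from. The parities are governed by nested expressions such as $\lfloor\lfloor\lfloor n^{3/2}\rfloor^{3/2}\rfloor^{3/2}\rfloor$, in which every rounding error is magnified by a power of $n$. Even the analogue of the Terras--Everett theorem appears to have been open. Random walk models in the style of \cite{LW} have been proposed for $J$ \cite{PP}, and exponential sums with two nested powers occur in \cite{GGJ}. The closest rigorous work known to the author is in preprints by Cochin \cite{Coc}, quoted here from memory and not used below. They treat parity words of small fixed length, and they use lower bounds for backward invariant sets to reduce the conjecture to an unproved almost-all statement.

Theorem \ref{thmA} below answers the question in the affirmative: If $f(n)\to\infty$ then
\begin{equation}\label{eq11}
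J_{\min}(n)\le f(n)
\end{equation}
on a set of logarithmic density one, and with $f(n)=\exp((\ln\ln n)^2)$ this holds on a set of natural density one. In addition, Theorem \ref{thmB} shows that every non-empty invariant set has a positive logarithmic density. Thus a positive proportion of all juggler sequences reach $1$, in the logarithmic sense, and a single counterexample to the conjecture would entail a positive proportion of counterexamples. The conjecture itself remains open.

To see why (\ref{eq11}) should be expected, note that $J$ changes $\log_2\ln n$ by approximately $-1$ or $\log_2\frac32$. If the parities behave like tosses of a fair coin, then $\log_2\ln J^m(n)$ is a random walk with negative drift. Most of this article is spent on justifying the coin. For a single power $\lfloor n^c\rfloor$ it is customary to pass to progressions on which the sequence is a polynomial, and to locate these through the distribution mod $1$ of Taylor coefficients; e.g., see \cite{SY,Spi}. That idea is applied here to all levels of nesting at once. It succeeds for two arithmetical reasons: The powers of $3$ in the exponents $3^b/2^i$ prevent resonances between different levels, and the powers of $2$ prevent the relevant Taylor coefficients from vanishing. The passage from one descent to the whole orbit then follows the scale-by-scale strategy of \cite{Tao}.

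Section \ref{sec2} collects definitions and analytic tools. Section \ref{sec3} establishes the equidistribution of parities (Theorem \ref{thmE}), and Section \ref{sec4} deduces the results on typical orbits.

\section{Definitions and tools}\label{sec2}

The sets of positive and of non-negative integers are $\N$ and $\N_0$. Lebesgue measure on $\R$ is $\lambda$, and $e(x):=e^{2\pi\mathrm{i}x}$. The letters $C,c$ denote positive absolute constants that may change from line to line, and all constants implied by $O(\cdot)$ are absolute. The {\em logarithmic density} of $S\subset\N$ is $\lim_{X\to\infty}(\ln X)^{-1}\sum_{n\in S,\,n\le X}n^{-1}$, provided that the limit exists. The set $S$ is {\em invariant} if $J^{-1}(S)=S$.

\begin{defn}\label{defW}
A {\em word} of length $|w|=m\in\N$ is a tuple $w=(c_1,\ldots,c_m)\in\{\frac12,\frac32\}^m$. For $0\le i\le m$ let
$$
b_i:=\#\{p\le i:c_p=\tfrac32\},\qquad a_i:=c_1\cdots c_i=3^{b_i}2^{-i}.
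$$
The {\em cylinder} $\cC_w$ is the set of all $n\in\N$ such that, for $1\le i\le m$, the number $J^{i-1}(n)$ is odd precisely if $c_i=\frac32$. The word $w$ is a {\em descent} if $m\ge2$ and
$$
4a_m\le a_i\quad\forall i=0,\ldots,m-2.
$$
The set of descents that have no shorter descent as a prefix is $\cW$, and $d(w):=-\log_2a_m$.
\end{defn}

A descent ends with two letters $\frac12$. It satisfies $2a_m\le a_i$ for all $i<m$, as well as $2\le d(w)\le|w|$.

\begin{example}\label{exW}
The words $(\frac12,\frac12)$ and $(\frac32,\frac12,\frac12,\frac12)$ belong to $\cW$. The corresponding values of $d$ are $2$ and $4-\log_23$, and their ratio is irrational.
\end{example}

\begin{lem}\label{lemTail}
The weights $2^{-|w|}$ form a probability distribution on $\cW$, and $\sum_{w\in\cW,\,|w|>i}2^{-|w|}\le Ce^{-ci}$ for all $i\in\N$.
\end{lem}

\begin{proof}
Choose $c_1,c_2,\ldots$ independently and uniformly, and let $\tau_j$ be the first $i$ with $a_i\le8^{-j}$. Since $\E\,c_1^{1/2}<0.97$, Markov's inequality gives $\PP(\tau_j>i)\le8^{j/2}\,0.97^i$. From $a_{\tau_j}>\frac128^{-j}$ it follows that $\tau_{j+1}>\tau_j+2$. Hence the events $\{c_{\tau_j+1}=c_{\tau_j+2}=\frac12\}$ are independent, each with probability $\frac14$, and on the $j$-th event the prefix of length $\tau_j+2$ is a descent. The probability that no prefix of length at most $i+2$ is a descent therefore is at most $(\frac34)^j+8^{j/2}\,0.97^i$. Take $j=\lfloor i/100\rfloor$.
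\end{proof}

Since parities are at issue, it is convenient to let $\T:=\R/2\Z$. A {\em box} in $\T^d$ is a product of arcs, and $\vol$ is the Haar probability measure. Finite sets always carry the uniform probability. The next statement follows by applying the Erd\H{o}s--Tur\'an--Koksma inequality to the points indexed by $G$.

\begin{prop}\label{propETK}{\rm\cite[Thm.1.21]{DT}}
Let $\Omega$ be finite, $G\subset\Omega$, $Y:\Omega\to\T^d$, and $L\ge1$. If $|\E\,1_G\,e(\frac12h\cdot Y)|\le\gamma$ for all $h\in\Z^d$ with $0<|h|_\infty\le L$, then for every box $Q$,
$$
\bigl|\PP(G\cap\{Y\in Q\})-\PP(G)\vol Q\bigr|\le(\tfrac32)^d\bigl(2/L+(3L)^d\gamma\bigr).
$$
\end{prop}

Weyl sums of large degree will be needed, with a saving that is polynomial in the degree. The classical form of Vinogradov's mean value theorem, with $5d^2$ iterations, suffices for this.

\begin{prop}\label{propV}{\rm\cite[Ch.VI, \S1]{Kar}}
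Let $d,X\in\N$ and $l=5d^3$. The number $V_d(X)$ of solutions of $\sum_{p=1}^l(x_p^i-y_p^i)=0$, $i=1,\ldots,d$, in integers $1\le x_p,y_p\le X$ satisfies
$$
V_d(X)\le e^{Cd^5}X^{2l-d(d+1)/2+1/32}.
$$
\end{prop}

\noindent
The following consequence is standard. A proof is included because the dependence on the degree matters.

\begin{lem}\label{lemWeyl}
Let $H\ge1$, and let $P$ be a real polynomial of degree $j\ge1$ whose leading coefficient $\theta$ satisfies $H^{-3/4}\le|\theta|\le H^{-1/4}$. Then
$$
\Bigl|\frac1{\lfloor H\rfloor}\sum\nolimits_{1\le t\le H}e\bigl(P(t)\bigr)\Bigr|\le e^{Cj^2}H^{-1/(160j^3)}.
$$
\end{lem}

\begin{proof}
Assume $H\ge(2j)^8$, as the claim is trivial otherwise. For $j=1$, sum the geometric series. For $j\ge2$ let $d=j-1$, $l=5d^3$, $X=\lfloor H\rfloor$, $Y=\lfloor H^{1/8}\rfloor$, $\Delta=H^{-1/(32d)}$, and $\Sigma=|\sum_{t=1}^Xe(P(t))|$. By orthogonality, the function
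$$
F(\beta)=\sum\nolimits_{t=1}^Xe(\theta t^j+\beta_dt^d+\ldots+\beta_1t),\qquad\beta\in\R^d/\Z^d,
$$
satisfies $\int|F|^{2l}\le V_d(X)$. For $y=1,\ldots,Y$ let $Q_y$ consist of those $\beta$ for which each $\beta_i$ lies within $\Delta X^{-i}$ of the coefficient of $t^i$ in $P(t+y)$. Then $|F|\ge\Sigma-2Y-2\pi d\Delta X$ on $Q_y$. For two different $y$, the coefficients of $t^d$ differ by at least $2H^{-3/4}$ and at most $\frac12$. Hence the $Q_y$ are disjoint, with total measure at least $Y\Delta^dX^{-d(d+1)/2}$. Proposition \ref{propV} now gives
$$
\Sigma-2Y-2\pi d\Delta X\le X\bigl(2e^{Cd^5}H^{-1/16}\bigr)^{1/(2l)},
$$
and the claim follows.
\end{proof}

\begin{lem}\label{lemSub}
Let $0<\zeta<1$, and let $v_1,\ldots,v_r$ be independent real random variables with $\PP(|v_\mu-z|<\zeta)\le3\zeta$ for all $\mu$ and all $z\in\C$. If $\Theta\ne0$ is a polynomial of total degree at most $D$ whose non-zero coefficients have modulus at least $\gamma$, then $\PP(|\Theta(v)|<\gamma\zeta^D)\le3D\zeta$.
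\end{lem}

\begin{proof}
The case $r=0$ is trivial. Otherwise let $l$ be the degree of $\Theta$ in $v_r$. By induction, the coefficient of $v_r^l$ has modulus at least $\gamma\zeta^{D-l}$, except with probability at most $3(D-l)\zeta$. Given such $v_1,\ldots,v_{r-1}$, the variable $v_r$ has distance at least $\zeta$ from all $l$ roots, except with probability at most $3l\zeta$.
\end{proof}

The last tool is the renewal theorem for the overshoot.

\begin{prop}\label{propR}{\rm\cite[Ch.XI]{Fel}}
Let $d_1,d_2,\ldots$ be i.i.d.\ positive random variables with finite mean $\bar d$, not concentrated on any discrete subgroup of $\R$. Let $\nu$ be the first $j$ with $d_1+\ldots+d_j\ge x$. As $x\to+\infty$, the law of $d_1+\ldots+d_\nu-x$ converges weakly to the law with density $\PP(d_1>z)/\bar d$, $z\ge0$.
\end{prop}

\section{Equidistribution of parities for the juggler map}\label{sec3}

Throughout this section, $N$ is a sufficiently large integer, and
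$$
k=k(N):=\bigl\lfloor(\tfrac1{400}\log_2\ln N)^{1/3}\bigr\rfloor .
$$
The first main result says that the first $k$ parities are equidistributed, and that the point reached at the end of a descent is distributed as if there had been no rounding.

\begin{theorem}\label{thmE}
Let $w$ be a word of length $m\le k(N)$, and $I\subset[N,2N)$ an interval. With $E_N:=N\exp(-(\ln N)^{3/4})$, the following hold:
\begin{enumerate}
\item $\#(I\cap\cC_w)=2^{-m}\lambda(I)+O(E_N)$;
\item If $w$ is a descent then, for every $S\subset\N$,
$$
\#\{n\in I\cap\cC_w:J^m(n)\in S\}=2^{-m}\lambda\bigl(\{x\in I:\lfloor x^{a_m}\rfloor\in S\}\bigr)+O(E_N).
$$
\end{enumerate}
\end{theorem}

The proof rests on three lemmas. Fix $w$, and let
$$
\sigma=8^{-k},\quad D=12^k,\quad M=k(D+1)^{2k+2},\quad K=2^{20k^2},
$$
as well as $\varepsilon_b=K^{-4b-2}$ and $H_b=N^{\varepsilon_b/K^2}$. Each $a_i$ is a multiple of $\sigma$, and $2^{-k}\le a_i\le\sigma D$. Since $k$ is large, $M\le K^{1/2}$ and $D^{10}\le K^{1/2}$. Also, $\varepsilon_{k+1}\ge2^{-90k^3}$ and $\ln N\ge2^{400k^3}$. Consequently,
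\begin{equation}\label{eqH}
e^{K^2}\le H_b^{1/K^2}=N^{\varepsilon_{b+1}},\qquad H_b^{K^2}=N^{\varepsilon_b}\le N^{1/K^2}\qquad\forall b=0,\ldots,k,
\end{equation}
and $N^{1-\varepsilon_{k+1}}\le E_N$. These relations are used below without further comment.

\begin{defn}\label{defF}
A {\em frame} is a list of $r\ge0$ pairs $(s_\mu,L_\mu)$ of positive numbers. For $0\le b\le k+1$, the frame is {\em $b$-admissible} if $r\le2(k+1-b)$ and, for every $\mu$,
\begin{enumerate}
\item $s_\mu\in3^b\sigma\N$;
\item $s_\mu<1$, and $s_\mu<a_i$ whenever $b_i<b$;
\item $N^{1-s_\mu-\varepsilon_b}\le L_\mu\le N^{1-s_\mu}$.
\end{enumerate}
Its {\em sample space} $\Omega$ consists of all $(n,q)=(n,q_1,\ldots,q_r)$ with $n\in[N,2N)\cap\Z$ and $q_\mu\in[L_\mu,2L_\mu)\cap2\Z$.
\end{defn}

A $(b+1)$-admissible frame is $b$-admissible, and in every admissible frame $L_\mu\ge N^{\sigma/2}$. For $B\in\N_0^r$ write $|B|=\sum B_\mu$ and $s\cdot B=\sum s_\mu B_\mu$. Note that $s\cdot B\le a_i$ implies $|B|\le D$. The purpose of (i) is the nonresonance property
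\begin{equation}\label{eqNR}
|a_i-s\cdot B|\ge\sigma\quad\text{for all $B$, whenever }b_i<b .
\end{equation}
It holds because $a_i=3^{b_i}2^{-i}$ lies in $\sigma\Z$ but not in $3^b\sigma\Z$.

For a formal power series $\phi=\sum_B\phi_BT^B$ in $T=(T_1,\ldots,T_r)$ with real coefficients, define the rounded series
$$
[\phi]:=\lfloor\phi_0\rfloor+\sum\nolimits_{B\ne0}2\bigl\lfloor\tfrac12(\phi_B+1)\bigr\rfloor T^B .
$$
Thus each non-constant coefficient is replaced by a nearest even integer. With every $(n,q)\in\Omega$ associate the series $\phi_i=\sum_B\phi_{i,B}T^B$, $0\le i\le m$, given by
\begin{equation}\label{eqPhi}
\phi_0=n+\sum\nolimits_\mu q_\mu T_\mu,\qquad
\phi_i=\begin{cases}\phi_{i-1}^{1/2}&\text{if }c_i=\frac12,\\ [\phi_{i-1}]^{3/2}&\text{if }c_i=\frac32,\end{cases}
\end{equation}
where the roots have positive constant term. Setting $T_\mu=0$ yields the series for the frame with its $\mu$-th pair removed. Since $\lfloor\lfloor z\rfloor^{1/2}\rfloor=\lfloor z^{1/2}\rfloor$, the numbers $x_i(n):=\lfloor\phi_{i,0}\rfloor$ satisfy $x_0(n)=n$ and $x_i=\lfloor x_{i-1}^{c_i}\rfloor$. In particular, $x_i(n)=J^i(n)$ for $n\in\cC_w$.

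\begin{lem}\label{lemSize}
Let the frame be $b$-admissible, $(n,q)\in\Omega$, and $b_i\le b$.
\begin{enumerate}
\item On the polydisc $\max_\mu|T_\mu|\le N^{\sigma/2}$, the series $\phi_i$ converges absolutely, and $|n^{-a_i}\phi_i-1|\le\frac12$.
\item If $s\cdot B>a_i$ then $|\phi_{i,B}|\le N^{-|B|/K}$.
\item If $i\ge1$ and $|B|\le D$ then
$$
\phi_{i,B}=n^{a_i}(q/n)^B\bigl(\kappa_{i,B}+O(N^{-\sigma/2})\bigr),
$$
where $\kappa_{i,B}$ does not depend on $(n,q)$, and $e^{-K}\le|\kappa_{i,B}|\le e^K$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Pi_i$ delete all monomials $T^B$ with $s\cdot B>a_i$. Define $\psi_0=1+\sum T_\mu$, and let $\psi_i=\psi_{i-1}^{1/2}$ or $\psi_i=(\Pi_{i-1}\psi_{i-1})^{3/2}$, according as $c_i=\frac12$ or $c_i=\frac32$. Denote the coefficients of $\psi_i$ by $\kappa_{i,B}$.

The norm $\|f\|=\sum_B|f_B|4^{-k|B|}$ is submultiplicative, and $\Pi_i$ does not increase it. For $\gamma\in\{\frac12,\frac32\}$ the map $f\mapsto(1+f)^\gamma$ is $2$-Lipschitz on $\{\|f\|\le\frac12\}$, because $\sum_pp|\binom\gamma p|2^{1-p}<2$. Hence $\|\psi_i-1\|\le2^ir4^{-k}\le\frac14$. Let $\omega_{i,B}=n^{a_i}(q/n)^B$, and let $\widetilde\phi_i$ have the coefficients $\phi_{i,B}/\omega_{i,B}$. It will be shown by induction that
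\begin{equation}\label{eqInd}
\|\widetilde\phi_i-\psi_i\|\le3^iN^{-3\sigma/4}\quad\text{whenever }b_i\le b.
\end{equation}

Observe first that (\ref{eqInd}) implies (i) and (ii) for the same $i$. Indeed, it gives $\|\widetilde\phi_i-1\|\le\frac12$, and (i) follows from $N^{\sigma/2}q_\mu/n\le4^{-k}$. If $s\cdot B>a_i$ then
$$
s\cdot B-a_i\ge\sigma\max\{1,|B|-D\}\ge\sigma|B|/(D+1),
$$
and so $|\phi_{i,B}|\le2\cdot4^{k|B|}\omega_{i,B}\le e^{K|B|}N^{a_i-s\cdot B}\le N^{-|B|/K}$.

Clearly $\widetilde\phi_0=\psi_0$, and the step from $i$ to $i+1$ is immediate if $c_{i+1}=\frac12$. If $c_{i+1}=\frac32$ and $b_{i+1}\le b$, then $b_i<b$. By (ii), the coefficients with $s\cdot B>a_i$ are rounded to zero. There are at most $M$ others, each changes by at most $1$, and for each of them (\ref{eqNR}) gives $\omega_{i,B}\ge2^{-D}N^{\sigma-D\varepsilon_b}\ge N^{7\sigma/8}$. After division of its coefficients by $\omega_{i,B}$, therefore, $[\phi_i]$ differs from $\Pi_i\widetilde\phi_i$ by at most $\frac12N^{-3\sigma/4}$ in norm. The Lipschitz bound now yields (\ref{eqInd}) for $i+1$.

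Everything in (iii) follows from (\ref{eqInd}) and $\|\psi_i\|\le2$, except for the lower bound on $|\kappa_{i,B}|$. That bound is a consequence of the following claim:
\begin{equation}\label{eqOdd}
2^{i|B|}\partial^B\psi_i(0)\text{ is an odd integer for all $B$, if $i\ge1$ and $b_i\le b$.}
\end{equation}
To prove it, write $\psi_i=f^{c_i}$, where $f$ is $\psi_{i-1}$ or $\Pi_{i-1}\psi_{i-1}$, and $f(0)=1$. In the second case the linear terms survive, by Definition \ref{defF}(ii). By induction, or directly if $i=1$, all numbers $2^{(i-1)|P|}\partial^Pf(0)$ are integers, and they are odd when $|P|=1$. Fa\`a di Bruno's formula expresses $\partial^B\psi_i(0)$ as a sum over the partitions of the $|B|$ differentiations. A partition into parts $P_1,\ldots,P_p$ contributes
$$
c_i(c_i-1)\cdots(c_i-p+1)\,\partial^{P_1}f(0)\cdots\partial^{P_p}f(0).
$$
The first $p$ factors multiply to an odd integer over $2^p$. After multiplication by $2^{i|B|}$, the contribution therefore lies in $2^{|B|-p}\Z$, and it is odd for the unique partition with $p=|B|$. This proves (\ref{eqOdd}), and hence $|\kappa_{i,B}|\ge2^{-kD}/D!\ge e^{-K}$ for $|B|\le D$.
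\end{proof}

For a given frame, let
$$
\cA_b:=\{(i,B):1\le i\le m,\ b_i<b,\ s\cdot B<a_i\}.
$$
This set has at most $M$ elements if the frame is admissible. The corresponding coefficients will turn out to be jointly equidistributed, in the following sense:
\begin{itemize}
\item[$(\mathrm E_b)$] For every $b$-admissible frame and every box $Q\subset\T^{\cA_b}$,
$$
\bigl|\PP\bigl((\phi_{i,B})_{(i,B)\in\cA_b}\in Q\bigr)-\vol Q\bigr|\le N^{-\varepsilon_b}.
$$
\end{itemize}
The next lemma provides the inductive step. In its proof, $(\mathrm E_b)$ is used to cover $[N,2N)$ evenly by progressions on which all earlier roundings are given by polynomials.

\begin{lem}\label{lemKey}
Let $0\le b\le k$ and $H=H_b$, and assume $(\mathrm E_b)$. Consider a $(b+1)$-admissible frame, and integers $h_{i,B}$, $(i,B)\in\cA_{b+1}$, of modulus at most $H^{1/K}$, not all of those with $b_i=b$ being zero. Put
$$
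\alpha=\max\{a_i-s\cdot B:b_i=b,\ h_{i,B}\ne0\}.
$$
Let $s'$ satisfy {\rm(i)} and {\rm(ii)} of Definition \ref{defF} for this $b$, with $j:=\alpha/s'\in\N$. Finally, let $g:\Z\to\{0,1\}$ be such that $g(n+2)\ne g(n)$ for at most $N^{2s'/3}$ integers $n$. Then
$$
\Bigl|\E\,g(n)\,e\Bigl(\tfrac12\sum\nolimits_{(i,B)\in\cA_{b+1}}h_{i,B}\,\phi_{i,B}\Bigr)\Bigr|\le H^{-1/K}.
$$
\end{lem}

\begin{proof}
Denote the function being averaged by $f(n,q)$, and let
$$
L'=N^{1-s'}H^{-1/(2j)},\qquad\eta=H^{-2},\qquad\delta=H^{-1/2}.
$$
Appending the pair $(s',L')$ to the frame, once or twice, produces a $b$-admissible frame. Append it once, with new step $q'$ and new variable $T'$, and write $\phi_{i,B,l}$ for the coefficient of $T^BT'^{\,l}$. Thus $\phi_{i,B,0}=\phi_{i,B}$. Let $\cL$ be the set $\cA_b$ of the enlarged frame.

\smallskip
{\em Step 1: An even covering.} Let $R$ be the event that
$$
\dist(\phi_{i,B,l},2\Z)\le\eta^l\quad\text{for all }(i,B,l)\in\cL\text{ with }l\ge1 .
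$$
These conditions define a box of volume $W\ge\eta^{DM}\ge H^{-K}$, with $W=1$ if there are none. Let $V(n,q)$ be the conditional probability of $R$, given $(n,q)$. By $(\mathrm E_b)$, $|\E V-W|\le H^{-K^2}$. Similarly, $\E V^2$ is the probability of a box of volume $W^2$ for the frame with $(s',L')$ appended twice, so $|\E V^2-W^2|\le H^{-K^2}$. Hence $\E(V-W)^2\le3H^{-K^2}$, and
\begin{equation}\label{eqV}
\E\,|V/W-1|\le H^{-1}.
\end{equation}

Let $R^\circ\subset R$ be the event that all of the following hold:
\begin{itemize}
\item[(a)] $\dist(\phi_{i,B,l},2\Z)\le(1-\delta)\eta^l$ for all $(i,B,l)\in\cL$ with $l\ge1$;
\item[(b)] $\dist(\phi_{i,B,0},\Z)>\delta$ for all $(i,B,0)\in\cL$;
\item[(c)] $n+tq'<2N$ and $g(n+tq')=g(n)$ for all integers $1\le t\le H$.
\end{itemize}
Conditions (a) and (b) define at most $2^M$ disjoint boxes, of total volume at least $(1-2M\delta)W$. Since $q'$ is even, (c) fails with probability $O(HL'N^{2s'/3-1})$, which is at most $W/H$. Another application of $(\mathrm E_b)$ therefore gives
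\begin{equation}\label{eqRR}
\PP(R\setminus R^\circ)\le3M\delta W.
\end{equation}

\smallskip
{\em Step 2: Moving along the progression.} Fix $(n,q,q')\in R^\circ$ and an integer $1\le t\le H$, and denote by $\phi_i^{(t)}$ the series belonging to $(n+tq',q,q')$. It will be shown that
\begin{equation}\label{eqShift}
\phi_i^{(t)}(T,T')=\phi_i(T,T'+t)\quad\text{whenever }b_i\le b.
\end{equation}
By Lemma \ref{lemSize}(i), the right-hand side is a well-defined series with positive constant term.

Assume that (\ref{eqShift}) holds for some $i\ge1$ with $b_i<b$, and write $\phi_i=[\phi_i]+z$. By (a), (\ref{eqNR}), and Lemma \ref{lemSize}(ii), $|z_{B,l}|\le\eta^l$ for all $B$ and all $l\ge1$. For $l\le D$, replacing $T'$ by $T'+t$ thus changes $z_{B,l}$ by at most
$$
\sum\nolimits_{p\ge1}\binom{l+p}l\eta^{l+p}H^p=\eta^l\bigl((1-H^{-1})^{-l-1}-1\bigr)\le\delta\eta^l .
$$
The polynomial $[\phi_i]$ contains only monomials indexed by $\cL$, and its non-constant coefficients are even. The substitution preserves both properties, as well as the parity of the constant term. Consequently,
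\begin{equation}\label{eqClose}
\dist\bigl(\phi^{(t)}_{i,B,l}-\phi_{i,B,l},2\Z\bigr)\le\delta\eta^l\quad\text{if }(i,B,l)\in\cL .
\end{equation}
By (a) and (b), the constant term of $z(T,T'+t)$ lies in $(0,1)$, and its other coefficients indexed by $\cL$ lie in $(-1,1)$. Its remaining coefficients are those of $\phi^{(t)}_i$, and they lie in $(-1,1)$ by Lemma \ref{lemSize}(ii). Hence
$$
[\phi^{(t)}_i](T,T')=[\phi_i](T,T'+t).
$$
For $i=0$, this identity and (\ref{eqShift}) are both obvious. Since a square root with positive constant term is unique, (\ref{eqShift}) now follows from (\ref{eqPhi}) by induction on $i$.

By (a), (c), and (\ref{eqClose}), the map $(n,q,q')\mapsto(n+tq',q,q')$ sends $R^\circ$ into $R$. It is one-to-one, so the expectations of $1_Rf(n,q)$ and $1_{R^\circ}f(n+tq',q)$ differ by at most $\PP(R\setminus R^\circ)$. Together with (\ref{eqV}) and (\ref{eqRR}), this shows that
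\begin{equation}\label{eqAvg}
\E f=W^{-1}\,\E\Bigl(1_{R^\circ}\frac1{\lfloor H\rfloor}\sum\nolimits_{1\le t\le H}f(n+tq',q)\Bigr)+O(M\delta).
\end{equation}

\smallskip
{\em Step 3: The Weyl sum.} Consider the inner sum in (\ref{eqAvg}) at a point of $R^\circ$. The factor $g$ does not depend on $t$. By (\ref{eqClose}), the coefficients $\phi^{(t)}_{i,B,0}$ with $b_i<b$ are constant mod $2$, up to an error of at most $\delta$. If $b_i=b$ then (\ref{eqShift}) gives $\phi^{(t)}_{i,B,0}=\sum_l\phi_{i,B,l}t^l$. If in addition $h_{i,B}\ne0$, then $s\cdot B+ls'>a_i$ for every $l>j$, and by Lemma \ref{lemSize}(ii) these terms sum to at most $2HN^{-1/K}\le\delta$. Up to a factor of modulus at most $1$ that is independent of $t$, therefore, $f(n+tq',q)$ equals $e(P(t))+O(MH^{1/K}\delta)$. Here $P$ is a real polynomial of degree at most $j\le D$, in which $t^j$ has the coefficient
$$
\theta=\tfrac12\sum\nolimits_{b_i=b}h_{i,B}\,\phi_{i,B,j}.
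$$

Call $(i,B)$ {\em dominant} if $b_i=b$, $h_{i,B}\ne0$, and $a_i-s\cdot B=\alpha$. In this case $s\cdot B+js'=a_i$, so $|B|+j\le D$. Apply Lemma \ref{lemSize}(iii) to the dominant terms of $\theta$, and Lemma \ref{lemSize}(ii) to the others. With $v_\mu=q_\mu/L_\mu$, the result is
\begin{equation}\label{eqTheta}
\theta=\tfrac12H^{-1/2}(q'/L')^j\,\Theta_n(v)+O(H^{-1}),
\end{equation}
where
$$
\Theta_n(v)=\sum_{(i,B)\text{ dominant}}h_{i,B}\,\kappa_{i,(B,j)}\Bigl(\frac nN\Bigr)^{a_i-|B|-j}\prod_\mu\Bigl(\frac{L_\mu}{N^{1-s_\mu}}\Bigr)^{B_\mu}v^B .
$$
The numbers $a_i$ with $b_i=b$ are distinct, so different dominant pairs have different $B$. Hence $\Theta_n$ is a non-zero polynomial of degree at most $D$, and its non-zero coefficients have moduli between $H^{-2/K}$ and $H^{2/K}$. Apply Lemma \ref{lemSub} for each $n$, with $\zeta=H^{-2/K}$; its hypothesis holds because $L_\mu\ge N^{\sigma/2}$. It follows that $H^{-1/8}\le|\Theta_n(v)|\le H^{1/8}$ outside a set $Z$ of pairs $(n,q)$ with $\PP(Z)\le3DH^{-2/K}$.

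Outside $Z$, (\ref{eqTheta}) gives $H^{-3/4}\le|\theta|\le H^{-1/4}$, and Lemma \ref{lemWeyl} bounds the average of $e(P(t))$ by $e^{CD^2}H^{-1/(160D^3)}\le H^{-2/K}$. The set $Z$ does not involve $q'$, so by (\ref{eqV}) its contribution to (\ref{eqAvg}) is at most $W^{-1}\E\,1_ZV\le\PP(Z)+H^{-1}$. Altogether,
$$
|\E f|=O\bigl(DH^{-2/K}+MH^{1/K}\delta\bigr),
$$
and this is at most $H^{-1/K}$.
\end{proof}

\begin{lem}\label{lemAll}
Property $(\mathrm E_b)$ holds for every $b=0,\ldots,k$.
\end{lem}

\begin{proof}
The set $\cA_0$ is empty. Assume $(\mathrm E_0),\ldots,(\mathrm E_b)$, and consider a $(b+1)$-admissible frame and a non-zero integer vector $h$, indexed by $\cA_{b+1}$, with $|h|_\infty\le H_b^{1/K}$. Let $b'\le b$ be the largest $b_i$ for which some $h_{i,B}$ is non-zero. Apply Lemma \ref{lemKey} with $b'$ in place of $b$, with $g=1$, and with $s'=3^{b'}\sigma$. This is allowed because $s'<2^{-k}$, and because $\alpha$ is a positive multiple of $s'$. The exponential sum for $h$ thus has modulus at most $H_{b'}^{-1/K}\le H_b^{-1/K}$. Now use Proposition \ref{propETK} with $L=H_b^{1/(2KM)}$. The error for any box is at most
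\begin{equation}\label{eqETK}
(\tfrac32)^M\bigl(2H_b^{-1/(2KM)}+3^MH_b^{-1/(2K)}\bigr)\le H_b^{-1/K^2}=N^{-\varepsilon_{b+1}},
\end{equation}
which is $(\mathrm E_{b+1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmE}]
Use the empty frame, so that $\phi_1,\ldots,\phi_m$ are real numbers depending on $n$. For (i), let $S=\N$. In both cases let $g$ be the indicator function of the set of all $n\in I$ that have the parity prescribed by $c_1$ and satisfy $x_m(n)\in S$. The integers to be counted are those with $g(n)=1$ for which $(\phi_1,\ldots,\phi_{m-1})$ lies in a certain box of volume $2^{1-m}$.

Let $h\in\Z^{m-1}$ with $0<|h|_\infty\le H_k^{1/K}$. Let $b$ be the largest $b_i$ with $h_i\ne0$, and let $\alpha$ be as in Lemma \ref{lemKey}. Thus $\alpha=a_p$ for some $p\le m-1$ with $b_p=b$. In case (i), that lemma applies with $s'=3^b\sigma$.

In case (ii), write $a=a_m$. Since $\alpha\ge2a$, there is a power of two $j\ge1$ for which $s':=\alpha/j$ lies in $[2a,4a)$. Then $s'=3^b2^{-v}$ with an integer $v$, and $2^v\le3^k2^k\le8^k$, so $s'\in3^b\sigma\N$. Also, $s'<4a\le1$. If $b_i<b$ then $i<p$, hence $i\le m-2$ and $s'<4a\le a_i$. Finally, $x_m$ is non-decreasing and $x_m(n)\le n^a$. Therefore $g(n+2)\ne g(n)$ for only $O(N^a)$ integers $n$, which is fewer than $N^{2s'/3}$. So Lemma \ref{lemKey} applies in this case as well.

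By Proposition \ref{propETK} and (\ref{eqETK}) with $b=k$, the number of integers to be counted is
$$
2^{1-m}\sum\nolimits_ng(n)+O(E_N)=2^{-m}\,\#\{n\in I:x_m(n)\in S\}+O(E_N).
$$
This proves (i).

For (ii) it remains to compare $x_m(\lfloor x\rfloor)$ with $\lfloor x^a\rfloor$. Write $\phi_i=n^{a_i}(1-\vartheta_i)$, where $\vartheta_0=0$ and $0\le\vartheta_i<1$. If $c_i=\frac12$ then $\vartheta_i\le\vartheta_{i-1}$. If $c_i=\frac32$ then $i\le m-2$, and so $\vartheta_i\le\frac32(\vartheta_{i-1}+N^{-4a})$. Hence $\vartheta_m=O(2^kN^{-4a})$. Since $a\le\frac14$, it follows that $|x^a-\phi_m|\le N^{-2a}$ for $n\le x<n+1$. Thus $x_m(\lfloor x\rfloor)=\lfloor x^a\rfloor$ unless $x^a$ lies within $N^{-2a}$ of an integer. The set of such $x\in[N,2N)$ has measure $O(2^kN^{1-2a})=O(E_N)$.
\end{proof}

\begin{rem}
Some assumption on $w$ is necessary in Theorem \ref{thmE}(ii). If $w=(\frac32)$, $I=[N,2N)$, and $S=J(2\N-1)$, then the left-hand side is $\frac12N+O(1)$, whereas the main term on the right is $O(N^{1/2})$.
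\end{rem}

\section{Most juggler sequences attain almost bounded values}\label{sec4}

Since the set $S$ in Theorem \ref{thmE}(ii) is arbitrary, that result can be applied repeatedly along an orbit. This leads to the following two theorems.

\begin{theorem}\label{thmA}
\begin{enumerate}
\item For all $X,y\ge3$,
$$
\frac1{\ln X}\sum_{n\le X,\ J_{\min}(n)>y}\frac1n\le C\exp\bigl(-c(\ln\ln y)^{1/3}\bigr).
$$
In particular, if $f(n)\to\infty$ then $\{n:J_{\min}(n)\le f(n)\}$ has logarithmic density one.
\item The set $\{n\ge3:J_{\min}(n)\le\exp((\ln\ln n)^2)\}$ has natural density one.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thmB}
Every invariant set $S\subset\N$ has a logarithmic density, and this density is positive unless $S=\varnothing$.
\end{theorem}

Both proofs use the variable $u=\log_2\ln x$, in which $x\mapsto x^{a_m}$ becomes the translation by $-d(w)$. For $S\subset\N$ and $0<\ell\le1$, define the continuous function
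$$
p_S(u):=\ell^{-1}\lambda\bigl(\{z\in[u,u+\ell]:\lfloor\exp2^z\rfloor\in S\}\bigr),\qquad u\in\R .
$$
For large $u$, let $k_u=\lfloor((u-1)/400)^{1/3}\rfloor$ and $\rho(u)=\exp(-2^{2u/3})$. Let $w_1,w_2,\ldots$ be independent random elements of $\cW$ with the distribution from Lemma \ref{lemTail}. Given $u\ge v$, put
$$
Y_j=u-d(w_1)-\ldots-d(w_j),\qquad\nu=\min\{j\ge0:Y_j\le v\},
$$
and let $G$ be the event that $|w_j|\le k_{Y_{j-1}}$ for all $1\le j\le\nu$.

\begin{lem}\label{lemWalk}
There exists $v_0$ such that, for all $u\ge v\ge v_0$, $0<\ell\le1$, and $S\subset\N$:
\begin{enumerate}
\item $\PP(G^c)\le C\exp(-cv^{1/3})$;
\item If $J(S)\subset S$ then $p_S(u)\le\E\,1_G\,p_S(Y_\nu)+\PP(G^c)+2\rho(v)/\ell$;
\item If $J^{-1}(S)\subset S$ then $p_S(u)\ge\E\,1_G\,p_S(Y_\nu)-2\rho(v)/\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
The points $Y_0,\ldots,Y_{\nu-1}$ exceed $v$ and are at least $2$ apart. By Lemma \ref{lemTail}, therefore, $\PP(G^c)\le C\sum_{i\ge0}\exp(-ck_{v+i})$, and (i) follows.

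Let $\cW_u=\{w\in\cW:|w|\le k_u\}$ and $S_w=\cC_w\cap J^{-|w|}(S)$. The interval $[\exp2^u,\exp2^{u+\ell}]$ meets at most $2^{u+1}$ intervals $[N,2N)$ with $N$ a power of two. For each of them $\ln N\ge2^{u-1}$, and hence $k(N)\ge k_u$. On $[N,2N)$, the derivative of $\log_2\ln x$ is monotone and at most $1/N$. Apply Theorem \ref{thmE}(ii), integrate by parts, and sum over $N$. For $w\in\cW_u$, this gives
$$
\ell\,\bigl|p_{S_w}(u)-2^{-|w|}p_S\bigl(u-d(w)\bigr)\bigr|\le C2^u\exp\bigl(-2^{3(u-1)/4}\bigr).
$$
Since $\#\cW_u\le2^{k_u+1}$, it follows for large $u$, and for every $S$, that
\begin{equation}\label{eqOne}
\sum\nolimits_{w\in\cW_u}\bigl|p_{S_w}(u)-2^{-|w|}p_S\bigl(u-d(w)\bigr)\bigr|\le\rho(u)/(2\ell).
\end{equation}
The cylinders $\cC_w$ with $w\in\cW$ are disjoint. Taking $S=\N$ in (\ref{eqOne}) shows that the set $U=\N\setminus\bigcup_{w\in\cW_u}\cC_w$ satisfies $p_U(u)\le\PP(|w_1|>k_u)+\rho(u)/(2\ell)$.

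If $J(S)\subset S$ then $S\subset U\cup\bigcup_{w\in\cW_u}S_w$, and hence
$$
p_S(u)\le\sum\nolimits_{w\in\cW_u}2^{-|w|}p_S\bigl(u-d(w)\bigr)+\PP(|w_1|>k_u)+\rho(u)/\ell .
$$
If $J^{-1}(S)\subset S$ then $S\supset\bigcup_{w\in\cW_u}S_w$, and hence
$$
p_S(u)\ge\sum\nolimits_{w\in\cW_u}2^{-|w|}p_S\bigl(u-d(w)\bigr)-\rho(u)/\ell .
$$
Iterate each inequality until all arguments of $p_S$ are at most $v$, which takes finitely many steps. Since $\sum_{j<\nu}\rho(Y_j)\le\sum_{i\ge0}\rho(v+i)\le2\rho(v)$, this yields (ii) and (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
It may be assumed that $y$ is large. The set $S=\{n:J_{\min}(n)>y\}$ satisfies $J(S)\subset S$ and contains no $n\le y$. With $v=\log_2\ln y-1$, therefore, $p_S$ vanishes on $(-\infty,v]$, and Lemma \ref{lemWalk} gives
\begin{equation}\label{eqP}
p_S(u)\le C\exp(-cv^{1/3})+2\rho(v)/\ell\quad\forall u\in\R .
\end{equation}
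For every $S\subset\N$, and with $u_X=\log_2\ln X$,
\begin{equation}\label{eqLog}
\frac1{\ln X}\int_1^X1_S(\lfloor x\rfloor)\frac{{\rm d}x}x=\ln2\int_{-\infty}^02^z\,1_S\bigl(\lfloor\exp2^{u_X+z}\rfloor\bigr)\,{\rm d}z .
\end{equation}
For $\ell=1$ the right-hand side is at most $2\sup p_S$, so (\ref{eqP}) implies the inequality in (i). If $f(n)\to\infty$ then, for each $y$, all but finitely many $n$ with $J_{\min}(n)>f(n)$ belong to $S$. Letting $y\to\infty$ completes the proof of (i).

For (ii), take $u=u_X$, $\ell=u_{2X}-u_X\ge1/(2\ln X)$, and $y=\exp((\ln\ln X)^2)$. Then
$$
\rho(v)/\ell\le2\ln X\,\exp\bigl(-2^{-2/3}(\ln\ln X)^{4/3}\bigr),
$$
so the right-hand side of (\ref{eqP}) tends to $0$ as $X\to\infty$. The derivative of $\log_2\ln x$ varies only by a bounded factor on $[X,2X]$. Hence only $o(X)$ integers in this interval satisfy $J_{\min}(n)>y$. Summing over dyadic intervals proves (ii).
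\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
For invariant $S$, all parts of Lemma \ref{lemWalk} apply, and so
$$
|p_S(u)-\E\,p_S(Y_\nu)|\le C\exp(-cv^{1/3})+2\rho(v)/\ell\quad\forall u\ge v\ge v_0 .
$$
By Example \ref{exW} and Lemma \ref{lemTail}, Proposition \ref{propR} applies to the variables $d(w_j)$. As $p_S$ is bounded and continuous, $\E\,p_S(Y_\nu)$ converges as $u\to+\infty$, for each fixed $v$. Since $v$ can be arbitrarily large, $\delta_S:=\lim_{u\to+\infty}p_S(u)$ exists. The limit is the same for all $\ell\in\{1,\frac12,\frac13,\ldots\}$, because a unit interval splits into intervals of length $\ell$. Approximating $2^z$ by step functions in (\ref{eqLog}) now shows that $S$ has logarithmic density $\delta_S$.

Assume that $S\ne\varnothing$, and let $\ell=1$. Since $J(2)=1$, the set $S$ contains some $n_0\ge2$. For $A\subset\N$ write $\mu(A)=\lambda(\{z:\lfloor\exp2^z\rfloor\in A\})$. For every $n\ge2$, the set of integers in $[n^2,(n+1)^2)$ has the same measure as $\{n\}$. At least two fifths of these integers are even, and $J$ maps the even ones to $n$. Since $x\ln x$ varies by a factor less than $4$ on this interval, the even integers in it have measure at least $\frac1{10}\mu(\{n\})$. By induction, $S$ contains sets
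$$
A_i\subset\bigl[n_0^{2^i},(n_0+1)^{2^i}\bigr)\quad\text{with}\quad\mu(A_i)\ge10^{-i}\mu(\{n_0\}).
$$
Let $v=i+\log_2\ln n_0$. Since $\mu(\{n_0\})\le\log_2(\ln3/\ln2)<\frac23$, all $z$ with $\lfloor\exp2^z\rfloor\in A_i$ lie in $[v,v+\frac23]$. Hence $p_S\ge10^{-i}\mu(\{n_0\})$ on $[v-\frac13,v]$. By Proposition \ref{propR}, and because $d(w)\ge2$, the probability that $Y_\nu$ lies in this interval tends to $1/(3\bar d)$ as $u\to+\infty$. For large $i$, Lemma \ref{lemWalk}(iii) therefore gives
$$
\delta_S\ge10^{-i}\mu(\{n_0\})\Bigl(\frac1{3\bar d}-C\exp(-cv^{1/3})\Bigr)-2\exp\bigl(-2^{2v/3}\bigr).
$$
The last term decays doubly exponentially in $i$. Thus the right-hand side is positive for all large $i$, and $\delta_S>0$.
\end{proof}

The set $\{n:J_{\min}(n)=1\}$ and its complement are both invariant. Theorem \ref{thmB} therefore has the following immediate consequence.

\begin{cor}\label{corC}
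The set of all $n$ whose juggler sequence reaches $1$ has a logarithmic density $\delta_1>0$. Moreover, the following are equivalent:
\begin{enumerate}
\item $\delta_1=1$;
\item Every juggler sequence reaches $1$.
\end{enumerate}
\end{cor}

\begin{rem}
By Theorem \ref{thmA}(i), if the juggler conjecture holds for all $n\le y$ then $\delta_1\ge1-C\exp(-c(\ln\ln y)^{1/3})$. The constants obtained here are too poor for this to be of numerical use. It is also left open whether Theorem \ref{thmA}(i) holds for natural density. In the variable $u$, the interval $[X,2X]$ has a length of order $1/\ln X$, and the error $\rho(v)/\ell$ in Lemma \ref{lemWalk} then is no longer small for bounded $v$.
\end{rem}

\end{document}
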